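# Cluster dilogarithm identities from the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakanishi associated an identity for Rogers dilogarithms of higher degree with every period of a generalized cluster algebra. We prove it using only calculus and linear algebra. The chain rule shows that the dilogarithm sum is constant on a family of parallel affine subspaces. Going to infinity inside these subspaces shows that it has the same value on all of them. The argument covers exchange matrices of every rank and also gives a converse.

## 1. The theorem

Let $P$ be a monic polynomial of degree $d\ge1$ with nonnegative real coefficients and $P(0)=1$. Its reverse is $P^*(x)=x^dP(1/x)$. Its *Rogers dilogarithm*, written $\tilde L_{d,z}$ in [N2], is
$$
L_P(x)=\frac12\int_0^x\Big(\frac{\log P(y)}{y}-\frac{P'(y)}{P(y)}\log y\Big)\,dy\qquad(x>0).
$$

Fix positive numbers $r_1,\dots,r_n$. A *seed* consists of:

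- a real $n\times n$ matrix $B=(b_{ij})$ with $r_ib_{ij}=-r_jb_{ji}$;
- a point $y\in\mathbb R_{>0}^n$;
- polynomials $P_1,\dots,P_n$ as above, of degrees $d_1,\dots,d_n$.

Write $[a]_+=\max(a,0)$. *Mutation at $k$* negates row $k$ and column $k$ of $B$, replaces $y_k$ by $y_k^{-1}$, and replaces $P_k$ by $P_k^*$. For $i,j\ne k$ it leaves $P_i$ unchanged and sets
$$
b'_{ij}=b_{ij}+d_k\big([-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+\big),\qquad
y_i'=y_i\,y_k^{\,d_k[b_{ki}]_+}P_k(y_k)^{-b_{ki}}.\tag{1}
$$
(In [N2, (4.5)] the reversal is printed without the restriction to the index $k$. The restricted rule is the one used in [N2, §6.3] and stated in [NR].)

Fix $B$, the $P_i$, and a sequence of indices $k_1,\dots,k_m$, and let $y$ vary. Let $B[t]$, $y[t]$, $P_i[t]$ be the data after the first $t-1$ mutations. Put
$$
Y_t=y_{k_t}[t],\qquad Q_t=P_{k_t}[t],\qquad S=\sum_{t=1}^m\frac{L_{Q_t}(Y_t)}{r_{k_t}} .
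$$

For $\xi\in\mathbb R^n$ define $\xi[1]=\xi,\ \xi[2],\dots$ by the piecewise linear version of (1), with $k=k_t$ and the matrix $B[t]$ at step $t$:
$$
\xi'_k=-\xi_k,\qquad \xi_i'=\xi_i+d_k[b_{ki}]_+\xi_k-d_kb_{ki}[\xi_k]_+\quad(i\neq k).\tag{2}
$$
Call $\xi$ *generic* if $\xi_{k_t}[t]\ne0$ for $t=1,\dots,m$. Generic vectors form a dense open set, by Lemma 4(b) below.

**Theorem 1.** *Suppose that, for some permutation $\sigma$,*
$$
y_{\sigma(i)}[m+1]=y_i\qquad\text{for all } i \text{ and all } y\in\mathbb R^n_{>0}.\tag{3}
$$
*Then $S$ does not depend on $y$. Moreover, let $\xi$ be any generic vector and put $\epsilon_t=-\operatorname{sgn}\xi_{k_t}[t]$. Then*
$$
\sum_{t=1}^m\frac{L_{Q_t}(Y_t)}{r_{k_t}}=\sum_{t=1}^m\frac{1-\epsilon_t}{2}\,\frac{L_{Q_t}(\infty)}{r_{k_t}}.\tag{4}
$$
*Equivalently, with $Q_t^\circ=Q_t$ if $\epsilon_t=1$ and $Q_t^\circ=Q_t^*$ if $\epsilon_t=-1$,*
$$
\sum_{t=1}^m\frac{\epsilon_t}{r_{k_t}}\,L_{Q_t^\circ}\big(Y_t^{\epsilon_t}\big)=0.\tag{5}
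$$

The main theorem of [N2] is the case $\xi=(-1,\dots,-1)$, as we check in Section 4.

**Corollary 2** ([N2, Theorems 4.5, 4.7, 4.8]). *Consider a $\sigma$-periodic sequence of seeds of a generalized cluster algebra over the universal semifield $\mathbb Q_+(y,z)$, where the $z$-variables are the interior coefficients of the $P_i$. Under every semifield homomorphism $\mathbb Q_+(y,z)\to\mathbb R_{>0}$, the identities (4) and (5) hold with $\epsilon_t$ equal to the tropical sign of $Y_t$.*

The weights in [N2] are our $1/r_{k_t}$ multiplied by the common factor $\operatorname{lcm}(r_1,\dots,r_n)$.

## 2. Earlier proofs, and what is new

For ordinary cluster algebras (all $P_i=1+x$) the identity is due to Nakanishi [N1], building on Frenkel–Szenes [FS] and Chapoton [C]. The proofs known to me fall into four groups.

1. **Exterior squares** [N1, N2]. One proves a relation in $\bigwedge^2\mathbb Q_+(y,z)$ and applies a constancy criterion. In [N2] that relation needs $F$-polynomials, their periodicity, the separation formula, and sign-coherence of $c$-vectors, which rests on the deep results of [GHKK]. Evaluating the constant uses that the $F$-polynomials have constant term $1$.
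2. **Classical mechanics** (Gekhtman–Nakanishi–Rupel [GNR], written for the ordinary case). Mutations are lifted to a $2n$-dimensional phase space using tropical signs. One proves that the lift is again periodic and then studies an action integral.
3. **Scattering diagrams** [N3], for the ordinary case. The monograph [N4] presents these first three methods.
4. **Reduction to the ordinary case** (Nash–Rupel [NR]), for $B$ of full rank. This uses periodicity in a symplectic groupoid, the separation formula and sign-coherence.

The proof of Theorem 1 below quotes no result about cluster algebras. It has no cluster variables, $F$-polynomials, $c$-vectors, exterior squares or enlarged phase space, and it does not assume the ordinary case. Its only hypothesis is (3), for a single numerical choice of the $P_i$. Integrality of $B$ is not needed, nor is the condition on real roots in [N2, (3.2)].

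Sign-coherence is not used in Theorem 1. It is needed to *state* Corollary 2, because it is what makes tropical signs well defined. We do not reprove it, and we bypass the auxiliary relation in $\bigwedge^2$ altogether.

Several ingredients are known.

- The invariant Poisson structure behind (9) is due to Gekhtman–Shapiro–Vainshtein [GSV].
- The factorization (8), and the role of the dilogarithm as a generating function, are due to Fock–Goncharov [FG]; see also [APP, GNR]. Lemma 3 is an elementary form of that principle.
- Evaluating the constant in a $0/\infty$ limit is standard [C, N1].
- Signs of a mutation sequence at an arbitrary tropical point appear in Ishibashi–Kano [IK].
- With $R=\operatorname{diag}(r_i)$ and $B$ invertible, Nash and Rupel move $\log y$ along the image of $RB$ so that $y\to0$.

For singular $B$ that last move can be impossible. For the oriented $3$-cycle, for example, it preserves $y_1y_2y_3$. The point that I believe is new is that there is no need to reach $y=0$: a generic direction *inside* the image of $RB$ already proves constancy. Combined with Lemma 3, this removes the need for the structure theory.

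## 3. Proof of Theorem 1

### The function $L_P$

Put $f_P(s)=\log P(e^s)$. Substituting $y=e^s$ in the definition gives
$$
\frac{d}{ds}L_P(e^s)=g_P(s):=\tfrac12\big(f_P(s)-sf_P'(s)\big).\tag{6}
$$
As $s\to-\infty$, both $f_P$ and $f_P'$ are $O(e^s)$. From $f_{P^*}(-s)=f_P(s)-s\deg P$ we get $g_{P^*}(-s)=g_P(s)$. So $g_P$ is integrable over $\mathbb R$, and splitting its integral at $\log x$ gives
$$
L_P(x)+L_{P^*}(1/x)=L_P(\infty)<\infty.\tag{7}
$$
In particular, (4) and (5) are equivalent.

### The chain rule

We use the coordinates $u=(\log y_i)_i\in\mathbb R^n$, written as columns. Put
$$
U_t(u)=(\log y_i[t])_i,\qquad U=U_{m+1},\qquad \Omega_t=(r_ib_{ij}[t])_{i,j},\qquad \Omega=\Omega_1 .
$$
Each $\Omega_t$ is skew-symmetric.

Consider step $t$, and abbreviate $k=k_t$, $b_{ij}=b_{ij}[t]$, $f=f_{Q_t}$. Let $w=\Omega_te_k/r_k$, so that $w_i=-b_{ki}$ and $w_k=0$. Let $A$ be the linear involution
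$$
(Av)_k=-v_k,\qquad (Av)_i=v_i+d_k[b_{ki}]_+v_k\quad(i\ne k).
$$
Then the mutation rule says that $U_{t+1}=M_t\circ U_t$, with
$$
M_t(v)=A\big(v+f(v_k)\,w\big),\qquad\text{and}\qquad \Omega_{t+1}=A\,\Omega_tA^{\mathsf T}.\tag{8}
$$
To check the second formula, note that row and column $k$ change sign. For $i,j\neq k$, the $(i,j)$ entry of $A\Omega_tA^{\mathsf T}$ is
$$
r_ib_{ij}+d_k[b_{ki}]_+r_kb_{kj}+d_k[b_{kj}]_+r_ib_{ik}.
$$
This equals $r_ib'_{ij}$ because $r_k[b_{ki}]_+=r_i[-b_{ik}]_+$.

**Lemma 3.** *For every mutation sequence, periodic or not,*
$$
U(u)=DU(u)\,\big(u+2\,\Omega\,\nabla S(u)\big),
$$
*where $DU$ is the Jacobian matrix of $U$.*

*Proof.* The Jacobian of $M_t$ at $v$ is $J=A\big(I+f'(v_k)\,w\,e_k^{\mathsf T}\big)$. Let $h_t(v)=L_{Q_t}(e^{v_k})/r_k$. We claim that
$$
J\,\Omega_tJ^{\mathsf T}=\Omega_{t+1},\qquad M_t(v)=J\big(v+2\,\Omega_t\nabla h_t(v)\big).\tag{9}
$$
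Since $\Omega_te_k=r_kw$, $e_k^{\mathsf T}\Omega_t=-r_kw^{\mathsf T}$ and $w_k=0$, for any scalar $c$ we have
$$
(I+c\,we_k^{\mathsf T})\,\Omega_t\,(I+c\,e_kw^{\mathsf T})=\Omega_t-cr_kww^{\mathsf T}+cr_kww^{\mathsf T}=\Omega_t .
$$
With (8), this proves the first formula. For the second, evaluate $f$ and $f'$ at $v_k$. By (6), $2\Omega_t\nabla h_t=(f-v_kf')w$, and
$$
J\big(v+(f-v_kf')w\big)=A\big(v+(f-v_kf')w+v_kf'w\big)=M_t(v).
$$

Now let $K_t=DU_t$ and $S_t=\sum_{j<t}h_j\circ U_j$, so that $S_{m+1}=S$. Evaluate $J$ and $\nabla h_t$ at $v=U_t(u)$. The chain rule gives
$$
K_{t+1}=JK_t,\qquad \nabla S_{t+1}=\nabla S_t+K_t^{\mathsf T}\nabla h_t .
$$
Iterating the first formula of (9) gives $\Omega_t=K_t\Omega K_t^{\mathsf T}$.

We show by induction that $U_t=K_t(u+2\Omega\nabla S_t)$. This is trivial for $t=1$, and the inductive step is
$$
U_{t+1}=J\big(U_t+2\Omega_t\nabla h_t\big)
=JK_t\big(u+2\Omega\nabla S_t+2\Omega K_t^{\mathsf T}\nabla h_t\big)
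=K_{t+1}\big(u+2\Omega\nabla S_{t+1}\big).\qquad\square
$$

Under hypothesis (3), $U$ is an invertible linear map. Then $U(u)=DU(u)\,u$, and Lemma 3 gives $\Omega\nabla S=0$. Since $\Omega$ is skew-symmetric, $\nabla S$ is orthogonal to $\operatorname{im}\Omega$. Therefore
$$
S(u+\eta)=S(u)\qquad\text{for all }u\in\mathbb R^n,\ \eta\in\operatorname{im}\Omega.\tag{10}
$$
If $B$ is invertible, this already shows that $S$ is constant.

### Going to infinity

Write $T_t(\xi)=\xi[t]$. In the notation of (8), rule (2) reads $T_{t+1}=N_t\circ T_t$, where
$$
N_t(v)=A\big(v+d_k[v_k]_+\,w\big).
$$

**Lemma 4.**

(a) *For all $u,\xi\in\mathbb R^n$, we have $\lambda^{-1}U_t(u+\lambda\xi)\to T_t(\xi)$ as $\lambda\to+\infty$.*

(b) *$T_t$ is a homeomorphism of $\mathbb R^n$ that maps $\operatorname{im}\Omega$ onto $\operatorname{im}\Omega_t$.*

*Proof.* (a) For $x>0$ we have $\max(1,x)^{d_k}\le Q_t(x)\le Q_t(1)\max(1,x)^{d_k}$. So $f(s)-d_k[s]_+$ is bounded, and
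$$
\lambda^{-1}M_t(v)=N_t(\lambda^{-1}v)+O(\lambda^{-1})
$$
uniformly in $v$. Since $N_t$ is continuous, the claim follows by induction on $t$.

(b) Since $w_k=0$, the continuous map $v\mapsto v+d_k[v_k]_+w$ has the continuous inverse $v\mapsto v-d_k[v_k]_+w$. Both maps preserve $\operatorname{im}\Omega_t$, because it contains $w$. By (8), the invertible map $A$ takes $\operatorname{im}\Omega_t$ onto $\operatorname{im}\Omega_{t+1}$. Composing the steps gives the claim. $\square$

By (a), along the ray $u+\lambda\xi$ we have
$$
L_{Q_t}(Y_t)\longrightarrow
\begin{cases}0&\text{if }\xi_{k_t}[t]<0,\\ L_{Q_t}(\infty)&\text{if }\xi_{k_t}[t]>0.\end{cases}\tag{11}
$$
*These limits do not depend on the starting point $u$.*

### End of the proof

Call an index $i$ *isolated* if row $i$ of $B$, and hence column $i$, is zero. By (1), mutation neither creates nor destroys isolated indices. We split the terms of $S$ accordingly.

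*Isolated indices.* If $i$ is isolated, then $y_i$ is inverted by each mutation at $i$ and is unchanged by all other mutations. Thus $y_i[m+1]=y_i^{\pm1}$, and (3) forces the number of mutations at $i$ to be even. The corresponding terms of $S$ are alternately $L_{P_i}(y_i)/r_i$ and $L_{P_i^*}(1/y_i)/r_i$. By (7), their sum is constant.

*Other indices.* If $k_t$ is not isolated, then row $k_t$ of $\Omega_t$ is nonzero. So the condition $v_{k_t}\ne0$ defines a dense open subset of the vector space $\operatorname{im}\Omega_t$. By Lemma 4(b), the condition $\eta_{k_t}[t]\neq0$ defines a dense open subset of $\operatorname{im}\Omega$. Choose $\eta\in\operatorname{im}\Omega$ in the intersection of these finitely many sets.

By (10),
$$
S(u)=\lim_{\lambda\to+\infty}S(u+\lambda\eta).
$$
On the right, the isolated terms have a constant sum, and by (11) every other term has a limit independent of $u$. Hence $S$ is constant.

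Finally, let $\xi\in\mathbb R^n$ be any generic vector. The constant equals $\lim_{\lambda\to+\infty}S(\lambda\xi)$, which by (11) is the right side of (4). This proves Theorem 1. $\blacksquare$

## 4. Proof of Corollary 2

A semifield homomorphism $\mathbb Q_+(y,z)\to\mathbb R_{>0}$ is a substitution of positive numbers for $y$ and $z$. Fix the values of $z$. Periodicity in [N2] includes the equalities $y_{\sigma(i)}[m+1]=y_i$ in $\mathbb Q_+(y,z)$, so (3) holds. It remains only to match the signs.

The $c$-vector $c_i[t]\in\mathbb Z^n$ is the exponent vector of the image of $y_i[t]$ in the tropical semifield, where addition takes the minimum of exponents. Since $P_k$ is monic with constant term $1$, its tropical value at a monomial $y^c$ is $y^{-d_k[-c]_+}$, with $[\,\cdot\,]_+$ taken entrywise. So $c_i[1]=e_i$, and the mutation rule gives
$$
c_k'=-c_k,\qquad c_i'=c_i+d_k[b_{ki}]_+c_k+d_kb_{ki}[-c_k]_+\quad(i\ne k).\tag{12}
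$$
By definition, the tropical sign of $Y_t$ is the sign $\varepsilon_t$ for which $\varepsilon_tc_{k_t}[t]$ is a nonzero vector with nonnegative entries.

Take $\xi=(-1,\dots,-1)$. For $c=c_{k_t}[t]$ we have
$$
\langle[-c]_+,\xi\rangle=-[\langle c,\xi\rangle]_+ .
$$
Indeed, both sides are $0$ if $\varepsilon_t=1$, and both are $-\langle c,\xi\rangle$ if $\varepsilon_t=-1$. Pairing (12) with $\xi$ therefore gives (2), so $\xi_i[t]=\langle c_i[t],\xi\rangle$ for all $i$ and $t$.

In particular, $\xi_{k_t}[t]$ is nonzero and has sign $-\varepsilon_t$. Thus $\xi$ is generic and $\epsilon_t=\varepsilon_t$, and Theorem 1 applies. $\blacksquare$

**Example.** In the six-term relation of [N2, §6.2], $r_1=r_2=1$ and the $Q_t$ alternate between $P=1+\alpha x+x^2$ and $1+x$. For $\xi=(-1,-1)$ the numbers $\xi_{k_t}[t]$ are $-1,-1,1,3,2,1$. For $\xi=(1,1)$ they are $1,3,2,1,-1,-1$. Both choices give the constant $2L_P(\infty)+\pi^2/3$ in (4).

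## 5. A converse

The same argument determines exactly which mutation sequences have a constant dilogarithm sum.

**Proposition 5.** *Suppose $B$ has no zero row, and let $k_1,\dots,k_m$ be any sequence. Then $S$ is constant if and only if $U$ is linear, that is, if and only if $y_i[m+1]=\prod_jy_j^{a_{ij}}$ for some real constants $a_{ij}$.*

*Proof.* Each $M_t$ is a bijection, by (8) and $w_k=0$. So if $U$ is linear, it is invertible, and (10) holds. Beyond (10), the proof of Theorem 1 used hypothesis (3) only for isolated indices, and here there are none. Hence $S$ is constant.

Conversely, suppose $S$ is constant. Lemma 3 gives $U(u)=DU(u)\,u$. Thus $U(0)=0$, and $\lambda^{-1}U(\lambda u)$ has zero derivative in $\lambda$ for $\lambda>0$. Letting $\lambda\to0$ gives $U(u)=DU(0)\,u$. $\blacksquare$
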